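\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Attainable energy extraction from higher dimensional non-Kerr and Myers-Perry black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The efficiency of the Penrose process in a higher dimensional (HD) black hole is usually read off at the horizon, where it grows without bound with the spin. We find what can be attained when the incident particle must come from infinity and the energetic fragment must return there. In the equatorial plane of the HD non-Kerr black hole with $D\geq6$, the ratio $\Gamma$ of outgoing to incident energy is less than $9$ for every spin $a$ and deformation parameter $\epsilon$. For $\epsilon\leq2$, a particle falling in this plane from rest at infinity gives no gain at all. For $\epsilon=0$, the singly spinning Myers-Perry black hole, we treat all orbits. As $a/r_+\to\infty$, the supremum of $\Gamma$ is asymptotic to $c_D(a/r_+)^{(8-D)/3}$ for $D=5,6,7$, with $c_5=1/2$, $c_6=1/(4\sqrt2)$ and $c_7=2^{5/3}/9$. For $D\geq8$ it is bounded independently of both spin and dimension.
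\end{abstract}

\maketitle

\section{Introduction}

A rotating black hole can give up energy to a particle that splits inside its ergosphere \cite{pen}. One fragment is captured with negative energy, and the other leaves with $\Gamma>1$ times the incident energy. The efficiency $\eta=\Gamma-1$ is limited by the local kinematics of the split \cite{bpt,wald,kp}. Evaluating this limit at the horizon, for a particle that starts from rest at infinity, gives the familiar expression
\begin{equation}\label{hor}
\eta_{H}=\frac{\sqrt{1+g_{tt}}-1}{2}\bigg|_{r=r_+},
\end{equation}
which is $20.7\%$ for the extreme Kerr black hole. Larger values were found in \cite{lcj} for the deformed Kerr metric of Johannsen and Psaltis \cite{jp}.

Extra dimensions appear to help much more. For the singly spinning Myers-Perry black hole \cite{mp}, Nozawa and Maeda \cite{nm} obtained $\eta_H=(\sqrt{1+a^2/r_+^2}-1)/2$, which is unbounded in every dimension $D\geq5$. Ghosh and Sheoran \cite{gs} extended the calculation to the HD non-Kerr black hole. They tabulated efficiencies up to $1068\%$ for $D=6$ and $618\%$ for $D=7$, and concluded that the efficiency in HD has no upper bound. The same conclusion is drawn in recent work \cite{sh}.

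Equation (\ref{hor}), however, does not ask whether the orbits reach infinity. Zaslavskii \cite{zas} showed that the locally optimal fragments keep the radial direction of the incident particle, and that escape from a split at a turning point close to the horizon fails in general. The global problem, which depends on the metric, was left aside there. In the Kerr spacetime, the connection to infinity produces a spin threshold for extraction \cite{zp,cws}. Penna \cite{penna} observed a related obstruction to escape from a boosted black string. We know of no corresponding efficiency bound for HD black holes.

In this paper we impose arrival and escape, and optimize over the point of the split, the incident energy, and the masses and directions of the fragments. The outcome is that Eq.~(\ref{hor}) gives the correct growth with spin only for $D=5$. In Sec.~II we collect the properties of the metric that we need. In Sec.~III we derive the equatorial bounds, Eqs.~(\ref{res1}) and (\ref{res2}). We then derive bounds for all Myers-Perry orbits and construct processes that reach them for $D=5,6,7$, which gives Eq.~(\ref{res3}). Section IV summarizes the results and their limits.

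\section{HD non-Kerr black holes}

In $D=N+3$ dimensions, the metric studied in \cite{gs} can be written as
\begin{align}
ds^2={}&H(x-1)\,dt^2-2Hxa\sin^2\theta\,dt\,d\phi+\frac{H\Sigma\,dr^2}{\Delta+a^2h\sin^2\theta}+\Sigma\,d\theta^2\nonumber\\
&+\left[\Sigma+H(1+x)a^2\sin^2\theta\right]\sin^2\theta\,d\phi^2+r^2\cos^2\theta\,d\Omega_{N-1}^2,\label{metric}
\end{align}
where
\begin{equation}
\Sigma=r^2+a^2\cos^2\theta,\quad \Delta=r^2+a^2-\frac{\mu}{r^{N-2}},\quad x=\frac{\mu}{r^{N-2}\Sigma},\quad H=1+h,\quad h=\frac{\epsilon\mu^3}{8\Sigma^2r^{3N-4}}.
\end{equation}
We take $N\geq2$, $\mu>0$, $a>0$ and $\epsilon>-8$. For $\epsilon\leq-8$ the equatorial plane has no ergosphere outside the singular surface $H=0$. We consider two cases:
\begin{itemize}
\item[(E)] motion in the equatorial plane, with $\epsilon$ arbitrary, where $x=\mu/r^N$ and $h=\epsilon x^3/8$;
\item[(M)] arbitrary motion in the Myers-Perry metric, $\epsilon=0$.
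\end{itemize}

\subsection{Horizons and ergosphere}

Let the split occur at $(r_0,\theta_0)$, and put $A=a\sin\theta_0$ and $\zeta=a\cos\theta_0$. From now on $\Sigma$, $x$ and $H$ are functions of $r$ at fixed $\theta=\theta_0$, and a subscript $0$ denotes the value at $r_0$. We define
\begin{equation}
Y=\frac{\Sigma}{H},\qquad w=\frac{Y(x-1)}{A^2},\qquad\text{so that}\qquad 1-w=\frac{\Delta+A^2h}{A^2H}.
\end{equation}
As in \cite{gs}, the horizon radius $r_+$ is the largest root of $\Delta+A^2h$, and we assume that it exists. Only the region $r>r_+$ is used, and a particle that reaches $r_+$ counts as captured. In this region $H>0$ and $w<1$. The ergosphere is the part where $w>0$.

We need two properties of case (E). First,
\begin{equation}\label{mono}
(1-w)H\ \text{ is nondecreasing for } r\geq r_+ .
\end{equation}
Indeed, $r\,d(\Delta+a^2h)/dr=r^2[2+(N-2)x]-3Na^2h$, which is positive for $\epsilon\leq0$. For $\epsilon>0$ it is nonnegative at the largest root, and the ratio of the first term to the second increases with $r$.

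Second, let $\epsilon>0$ and $x_+=x(r_+)$. The condition $w'(r_+)\leq0$ reads $3h/H\leq x/(x-1)-2/N$, which implies $h(2x-3)<x$ at $r_+$. Since $x^2(2x-3)$ increases for $x\geq1$,
\begin{equation}\label{hbound}
\frac{\epsilon}{8}\,x^2(2x-3)<1\qquad\text{for }1\leq x\leq x_+ .
\end{equation}

\section{Energy extraction from HD black holes}

Consider a particle of mass $m$, energy $E=-p_t$ and angular momentum $L=p_\phi$. Let $B=A^2E-aL$. Let $q=Ap_\theta$, evaluated at the split, and let $\bm J$ be $aA$ times the momentum covector on the unit sphere $S^{N-1}$ there. The norm $J$ is conserved. In case (M) the Hamilton-Jacobi equation separates \cite{vsp,igata}. Along the orbit it reads
\begin{equation}
\Delta p_r^2-\frac{[(r^2+a^2)E-aL]^2}{\Delta}+\frac{J^2}{A^2r^2}+m^2r^2
=-p_\theta^2-\frac{(L-aE\sin^2\theta)^2}{\sin^2\theta}-\frac{J^2}{a^2A^2\cos^2\theta}-m^2a^2\cos^2\theta ,
\end{equation}
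and both sides are constant. Evaluating the right side at the split gives $(r^2+a^2\cos^2\theta)^2(p^r)^2=R(r)$, with
\begin{equation}\label{R}
R=(YE+B)^2-(1-w)\left[B^2+A^2m^2HY+q^2+J^2\left(\frac1{r^2}+\frac1{\zeta^2}\right)\right].
\end{equation}
In case (E) the same formula, with $q=J=0$, follows from $p^ip_i=-m^2$. If $\zeta=0$ in case (M), the sphere has collapsed. The terms in $J$ are then absent and $q$ is a vector with $N$ components.

By a \emph{Penrose process} we mean a split $p_1=p_2+p_3$ of future directed causal momenta, in which particle 1 arrives from infinity, particle 2 escapes to infinity, and particle 3 is captured. All three move on geodesics. We set $E_1=1$, so that $\Gamma=E_2$. A gain $\Gamma>1$ requires $m_1>0$ and a split inside the ergosphere, and we assume both. Besides momentum conservation, the upper bounds use only the following facts:
\begin{itemize}
\item[(C1)] $R_1\geq0$ and $R_2\geq0$ for all $r\geq r_0$. In particular $\gamma\equiv E_1/m_1\geq1$.
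\item[(C2)] If particle 1 is not moving inward at the split, $R_1$ has a zero in $(r_+,r_0]$. If particle 2 is not moving outward, $R_2$ has a zero there.
\end{itemize}
They therefore also hold when $p_3$ is the total momentum of several other fragments.

\subsection{Negative energy states and the split}

Put $f=1-w_0$ and $g=g_{tt}(r_0,\theta_0)=H_0w_0A^2/Y_0>0$. For each particle define, at the split,
\begin{equation}\label{bV}
b=E+\frac{w_0B}{Y_0},\qquad
\bm V=\frac{\sqrt{w_0}}{Y_0}\left(-\Sigma_0p^r,\ \sqrt f\,q,\ \frac{\sqrt{fY_0}}{r_0\zeta}\,\bm J\right),\qquad
W=\sqrt{E^2+gm^2}.
\end{equation}
The quantities $(b,\bm V,E)$ are linear coordinates on momentum space, so they are additive. Equation (\ref{R}) at $r_0$ becomes
\begin{equation}\label{shell}
b^2-|\bm V|^2=fW^2 ,
\end{equation}
and $b>0$ for future directed momenta. Thus $(b,\bm V)$ is a causal vector in a Minkowski space. The reversed triangle inequality gives $W_1\geq W_2+W_3\geq\Gamma+(\Gamma-1)$. This is Wald's bound \cite{wald},
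\begin{equation}\label{wald}
\Gamma\leq\frac{1+W_1}{2},\qquad W_1^2=1+\frac{g}{\gamma^2}.
\end{equation}

To describe the orbit away from $r_0$, let
\begin{equation}
\tau=\frac{Y}{Y_0},\qquad \xi=\frac{x-1}{x_0-1},\qquad K=\frac{H_0}{H},\qquad\text{so that}\qquad w=w_0\tau\xi .
\end{equation}
Then
\begin{equation}\label{Q}
Q\equiv\frac{w_0R}{Y_0^2\tau}=w_0\tau E^2+2E(b-E)+\xi(b-E)^2-(1-w)\left[\frac{W^2-E^2}{K}+Q_\perp\right].
\end{equation}
Here $Q_\perp\geq0$ collects the terms in $q$ and $J$. It vanishes in case (E).

\subsection{Particles arriving from infinity}

Let $N\geq3$. We show that arrival from infinity forces $b_1$ to be large whenever $W_1$ is. In this subsection we drop the label 1.

For $r\geq r_0$ put $\sigma=(\Sigma/\Sigma_0)^{1/2}$, so that $1\leq\sigma\leq r/r_0$. We have $\tau=K\sigma^2$ and $\xi\leq x/x_0\leq\sigma^{-3}$, and hence $w\leq K/\sigma$. If $K\leq\bar K$ for all $r\geq r_0$, with $\bar K\geq1$, then $Q\geq0$ implies
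\begin{equation}\label{arr}
\left(1-\frac{\bar K}{\sigma}\right)(W^2-1)\leq\bar K\left[\bar K\sigma^2+2(b-1)+\frac{(b-1)^2}{\sigma^3}\right].
\end{equation}
The right side increases with $b>0$. Suppose that $b\leq W^2/C$, with $W^2\geq C$ and $W\geq2\bar K$. Choosing $\sigma=W/(2\bar K)$ in Eq.~(\ref{arr}) gives
\begin{equation}\label{arr2}
\left(\frac34-\frac{2\bar K}{C}\right)W<2\bar K^2+\frac{8\bar K^4}{C^2}.
\end{equation}
For $\epsilon\leq0$ we may take $\bar K=1$, and $C=9/2$ then gives $W<8$.

For $\epsilon>0$ we take $C=9$. If $x_0\geq8$, Eq.~(\ref{hbound}) gives $K\leq H_0<21/13<5/3$, and Eq.~(\ref{arr2}) with $\bar K=5/3$ gives $W<17$. If $x_0<8$, we use $Q\geq0$ at the stationary limit $x=1$. There $\xi=w=0$, $\sigma<2$ and $K=(8+\epsilon x_0^3)/(8+\epsilon)$. We have $K\leq27/8$. This is clear for $x_0\leq3/2$, and for $x_0>3/2$ it follows from
\begin{equation}
\frac{\epsilon}{8}\left(x_0^3-\frac{27}{8}\right)<\frac{x_0^2+3x_0/2+9/4}{2x_0^2}\leq\frac32 .
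\end{equation}
Thus $W^2-1\leq K(4K+2b-2)$ gives $W^2<46+3W^2/4$, and again $W<17$.

We have shown that a particle arriving from infinity in $D\geq6$ satisfies
\begin{equation}\label{key}
W_1\geq8\ \Rightarrow\ \frac{W_1^2}{b_1}<\frac92\quad(\epsilon\leq0),\qquad\qquad
W_1\geq17\ \Rightarrow\ \frac{W_1^2}{b_1}<9\quad(\epsilon>0).
\end{equation}
The first statement includes case (M).

\subsection{Efficiency in the equatorial plane}

In case (E), $\bm V$ has a single component $V$, which is positive for inward motion, and $Q(r_0)=V^2$. By Eqs.~(\ref{mono}) and (\ref{Q}), $Q-w_0\tau E^2$ is nonincreasing in $r$. If $Q$ vanishes at some $r_t\in(r_+,r_0]$, it follows that
\begin{equation}
V^2\leq w_0[1-\tau(r_t)]E^2 .
\end{equation}
For $\epsilon>0$, $Y$ increases with $r$, so $w_0\tau(r_t)\geq w_0\tau(r_+)=1/\xi(r_+)$. We therefore define
\begin{equation}
\xi_*=\begin{cases}0,&\epsilon\leq0,\\ (x_0-1)/(x_+-1),&\epsilon>0,\end{cases}
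\qquad s=\sqrt{1-\xi_*},\qquad d=\sqrt{w_0-\xi_*},
\end{equation}
which satisfy $s^2-d^2=f$. Condition (C2) now gives $V_1\geq-d$ and $V_2\leq d\,\Gamma$.

The combination $b-V$ is additive and nonnegative. Up to a factor it is the contraction of the momentum with the ingoing null vector of zero energy, which was used for the Kerr metric in \cite{cws}. Since $\sqrt{V^2+f\Gamma^2}-V$ decreases with $V$,
\begin{equation}\label{lin}
b_1-V_1\geq b_2-V_2\geq\sqrt{V_2^2+f\Gamma^2}-V_2\geq(s-d)\Gamma .
\end{equation}
Suppose that $b_1>sW_1$. Then $V_1^2=b_1^2-fW_1^2>b_1^2d^2/s^2\geq d^2$. Because $V_1\geq-d$, this forces $V_1>b_1d/s$. Hence
\begin{equation}
b_1-V_1=\frac{fW_1^2}{b_1+V_1}<(s-d)\frac{sW_1^2}{b_1},
\end{equation}
and Eq.~(\ref{lin}) gives
\begin{equation}\label{esc}
\Gamma\leq\frac{sW_1^2}{b_1}.
\end{equation}
If instead $b_1\leq sW_1$, Eq.~(\ref{esc}) follows from $\Gamma\leq W_1$. It therefore always holds.

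We use Eq.~(\ref{wald}) when $W_1$ is below the threshold in Eq.~(\ref{key}), and Eq.~(\ref{esc}) otherwise. The result is that every equatorial Penrose process in $D\geq6$, at any spin, obeys
\begin{equation}\label{res1}
\boxed{\ \Gamma<\tfrac92\quad(\epsilon\leq0),\qquad\qquad\Gamma<9\quad(\epsilon>0).\ }
\end{equation}

Now let $E_1=m_1=1$, the choice made in \cite{nm,gs}. For $N\geq3$ we have $r^2x\to0$ and $r^2h\to0$ at infinity, and Eq.~(\ref{R}) gives $R_1/Y\to-L_1^2$. Thus (C1) forces $L_1=0$. Then $B_1=a^2$, $b_1=x_0$ and $W_1^2=x_0+h_0(x_0-1)$, so that Eq.~(\ref{esc}) becomes
\begin{equation}\label{rest}
\Gamma\leq\sqrt{1-\xi_*}\left[1+\frac{\epsilon}{8}x_0^2(x_0-1)\right].
\end{equation}
For $\epsilon\leq0$ this is at most $1$. For $0<\epsilon\leq2$ we have $x_0-1=\xi_*(x_+-1)$ and
\begin{equation}
\frac{\epsilon}{8}(x_+-1)x_0^2\leq\frac{(1+\xi_*)^2}{4}.
\end{equation}
If $x_+\leq2$, this follows from $x_0\leq1+\xi_*$. If $x_+>2$, it follows from $x_0\leq x_+(1+\xi_*)/2$, $x_+-1<2x_+-3$ and Eq.~(\ref{hbound}). The bracket in Eq.~(\ref{rest}) is then at most
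\begin{equation}
1+\tfrac14\xi_*(1+\xi_*)^2\leq1+\tfrac12\xi_*+\tfrac38\xi_*^2+\tfrac5{16}\xi_*^3\leq(1-\xi_*)^{-1/2}.
\end{equation}
Hence, in the equatorial plane,
\begin{equation}\label{res2}
\boxed{\ \Gamma\leq1\qquad\text{if }D\geq6,\ \ \epsilon\leq2,\ \ E_1=m_1 .\ }
\end{equation}
This covers every entry of the $D=6$ and $D=7$ efficiency tables of \cite{gs}.

\subsection{Efficiency for arbitrary orbits}

We turn to case (M), with $n=N-2=D-5\geq1$. We use units in which $r_+=1$, so that $\mu=1+a^2$. Equation (\ref{shell}) and additivity give the identity
\begin{equation}\label{var}
\frac{W_1^2}{b_1}=\sum_{i=2,3}\left[\frac{W_i^2}{b_i}+\frac{b_i}{f}\left|\frac{\bm V_i}{b_i}-\frac{\bm V_1}{b_1}\right|^2\right].
\end{equation}
Let $\Gamma>9/2$ and $\delta=9/(2\Gamma)$. By Eqs.~(\ref{wald}) and (\ref{key}), the left side is less than $9/2$. Since $W_1,W_2\geq\Gamma$ and $W_3\geq\Gamma-1$, we obtain $b_1,b_2>2\Gamma^2/9$ and
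\begin{equation}\label{close}
\frac{W_1}{b_1},\ \frac{W_2}{b_2}<\delta,\qquad
\left|\frac{\bm V_2}{b_2}-\frac{\bm V_1}{b_1}\right|<\sqrt f\,\delta,\qquad
(\Gamma-1)^2\leq\kappa(1-\kappa)W_1^2,
\end{equation}
where $\kappa=b_2/b_1$. A large gain thus requires particles 1 and 2 to have almost the same velocity.

For each of them we define
\begin{equation}
e=\frac{E}{b-E},\qquad \nu=\frac{gm^2}{(b-E)^2},\qquad \left(v,\sqrt f\,\vartheta,\sqrt f\,\bm j\right)=\frac{\bm V}{b-E}=(1+e)\frac{\bm V}{b}.
\end{equation}
By Eq.~(\ref{close}), $e>0$ and $e^2+\nu<\delta^2/(1-\delta)^2$. We also put
\begin{equation}
u=\frac{r_0^2}{r^2},\qquad\alpha=\frac{r_0^2}{Y_0},\qquad k=\vartheta^2+\alpha j^2,\qquad l=(1-\alpha)j^2=\frac{J^2}{w_0r_0^2B^2}.
\end{equation}
The radial function $F=R/(w_0B^2)$ is then
\begin{gather}
F=w_0\tau^2e^2+2\tau e+\frac{w}{w_0}-(1-w)(\tau\nu+k+lu),\label{F}\\
\tau=1-\alpha+\frac{\alpha}{u},\qquad\frac{w}{w_0}=u^{n/2}+\frac{u^{n/2}-\tau}{g},\qquad F|_{u=1}=v^2.\nonumber
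\end{gather}
For $u\leq1$ we have $1\leq\tau\leq1/u$ and $w/w_0\leq u^{n/2}$. For $u\geq1$ we have $1-\alpha\leq\tau\leq1$ and $w/w_0\geq u^{n/2}$. Here and below, ``$u\geq1$'' refers to $r_+<r\leq r_0$. Condition (C1) gives
\begin{equation}\label{kl}
(1-u^{n/2})(k+lu)\leq u^{n/2}+\frac{2e}{u}+\frac{e^2}{u^2}\qquad(0<u<1).
\end{equation}

\subsubsection{Eight or more dimensions}

Let $n\geq3$ and suppose that $\Gamma\geq455$. Then $\delta<1/101$, so both particles have $e<10^{-2}$ and $\nu<10^{-4}$. Equation (\ref{kl}) at $u=1/4$ gives
\begin{equation}
k+l\leq\tfrac{32}{7}\,(0.125+0.08+0.0016)<0.95 .
\end{equation}
For $u\geq1$, Eq.~(\ref{F}) now gives $F\geq u(1-\nu-k-l)>0.04$. Neither particle has a turning point in $(r_+,r_0]$, and $|v_1|,|v_2|>0.2$. By Eq.~(\ref{close}), $v_1$ and $v_2$ have the same sign. This contradicts (C2). Therefore
\begin{equation}\label{up8}
\Gamma<455\qquad\text{for all }D\geq8\text{ and all }a .
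\end{equation}

\subsubsection{Large gains in six and seven dimensions}

Let $n=1$ or $2$, and consider a sequence of Penrose processes with $\Gamma\to\infty$. We pass to subsequences when needed. The estimates above and Eq.~(\ref{wald}) give
\begin{equation}\label{orders}
e_2=O(\Gamma^{-1}),\qquad e_1,\ \nu_1,\ \nu_2,\ g^{-1}=O(\Gamma^{-2}).
\end{equation}
Equation (\ref{kl}) holds at each fixed $u$, however small. It shows that $l_i$ is bounded, that $k_i\to0$, and that $\limsup l_i\leq1$ when $n=2$. In particular $v_i$, $\vartheta_i$ and $\bm j_i$ are bounded, and Eq.~(\ref{close}) gives
\begin{equation}\label{diff}
v_2-v_1,\quad l_2-l_1,\quad \sqrt{k_2}-\sqrt{k_1}\ =O(\Gamma^{-1}).
\end{equation}
By (C2), either one of $F_1,F_2$ has a zero with $u\geq1$, or $v_1$ and $v_2$ have opposite signs. In the second case $F_1|_{u=1}=O(\Gamma^{-2})$. In both cases
\begin{equation}\label{turn}
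F_i(r_t)=O(\Gamma^{-2})\qquad\text{for some }i\in\{1,2\}\text{ and some }r_t\in(1,r_0].
\end{equation}

\subsubsection{Six dimensions}

To bound $\limsup\Gamma/a^{2/3}$ as $a\to\infty$, we may assume that $\Gamma\geq ca^{2/3}$ for some $c>0$. Equation (\ref{wald}) and $g<\mu/(r_0Y_0)$ then give $\gamma^2r_0Y_0=O(a^{2/3})$. Hence $A/a\to1$, $r_0=O(a^{2/9})$ and $\gamma=O(a^{1/3})$. Also $rw\to1$ uniformly for $1<r\leq2r_0$.

We first show that
\begin{equation}\label{eight}
\liminf\frac{r_0J_1^2}{B_1^2}=\liminf r_0^2\,l_1\geq8 .
\end{equation}
Suppose that $r_0^2l_1$ tends to a limit below $8$, and let $\Lambda=\lim r_0l_1$. Since $r_0/\Gamma\to0$, Eq.~(\ref{diff}) gives $r_0l_2\to\Lambda$ too. For both particles, Eq.~(\ref{F}) becomes
\begin{equation}
\frac{F_i}{\sqrt u}=1-\Lambda\,\frac{r-1}{r^2}+o(1)\qquad\text{uniformly for }1<r\leq2r_0 .
\end{equation}
The function $(r-1)/r^2$ takes its maximum $1/4$ only at $r=2$, so Eq.~(\ref{turn}) requires $\Lambda\geq4$. Then $\lim r_0<2$, and Eq.~(\ref{turn}) in fact requires $\Lambda>4$. But this makes $F_1$ negative at $r=2>r_0$, contrary to (C1). Equation (\ref{eight}) follows.

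The incident particle must carry this angular momentum through the far region. With $z=E_1/B_1$, the condition $R_1\geq0$ gives
\begin{equation}
(1-w)\frac{J_1^2}{B_1^2\zeta^2}\leq w+2Yz-Y\left(\frac{\Delta}{\gamma^2}-Y\right)z^2\leq w+\frac{Y\gamma^2}{\Delta-Y\gamma^2},
\end{equation}
provided that $\Delta>Y\gamma^2$. We take $r=\rho\,(a/\gamma)^{2/3}$ with $\rho>0$ fixed. Then $Y_0/r^2\to0$, $\Delta/a^2\to1$ and $Y\gamma^2/a^2\to0$. Using $w=\mu/(A^2r)-Y/A^2$, we find
\begin{equation}
\frac{J_1^2}{B_1^2\zeta^2}\leq\left(\frac{\gamma}{a}\right)^{2/3}\left[\frac1\rho+\rho^2(1-\gamma^{-2})+o(1)\right].
\end{equation}
Let $y=\lim\gamma^{-2}\in[0,1]$. We combine the last inequality with Eq.~(\ref{eight}) and $W_1^2-1\leq\mu/(\gamma^2r_0\zeta^2)$, and obtain
\begin{equation}
\limsup\frac{W_1^2}{a^{4/3}}\leq\frac{y^{2/3}}{8}\inf_{\rho>0}\left[\frac1\rho+\rho^2(1-y)\right]=\frac38\left[\frac{y^2(1-y)}{4}\right]^{1/3}\leq\frac18 .
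\end{equation}
By Eq.~(\ref{wald}),
\begin{equation}\label{up6}
\limsup_{a\to\infty}\frac{\Gamma}{a^{2/3}}\leq\frac{1}{4\sqrt2}.
\end{equation}

\subsubsection{Seven dimensions}

We may now assume that $\Gamma\geq ca^{1/3}$. Then $r_0^2Y_0=O(a^{4/3})$, so $A/a\to1$, $w_0r_0^2\to1$ and
\begin{equation}\label{geom}
\frac{\alpha}{g}=\frac{r_0^2}{w_0A^2}=\frac{1+o(1)}{a^2w_0^2}.
\end{equation}
Uniformly for $u\geq1$, Eq.~(\ref{F}) gives $F_i/u=1-(1-w)l_i+o(1)$. Since $\limsup l_i\leq1$ and $w(r_t)\geq w_0$, Eqs.~(\ref{diff}) and (\ref{turn}) force $l_1,l_2\to1$ and $w_0\to0$. As $k_1\geq\alpha l_1$, we also have $\alpha\to0$.

To use the arrival condition, we evaluate $F_1\geq0$ at $u=\alpha/\rho$ with $\rho>0$ fixed. There $\tau\to1+\rho$ and $w\to0$. The terms proportional to $u$ add up to $o(\alpha)$, which is $o(k_1)$. Thus $\nu_1+g^{-1}+k_1/(1+\rho)\leq[2+o(1)]e_1$. Since $\rho$ is arbitrary,
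\begin{equation}\label{far7}
\nu_1+g^{-1}+k_1\leq[2+o(1)]\,e_1 .
\end{equation}
By Eqs.~(\ref{orders}) and (\ref{diff}), $k_1$ and $k_2$ are $O(\Gamma^{-2})$. Equation (\ref{F}) now gives
\begin{align}
F_i&=2e_i+(1-l_i)u+w_0u^2+o(w_0+\Gamma^{-1})&&\text{at fixed }u,\label{F7}\\
F_i&\geq2\tau e_i+(1-l_i)u+w_0l_iu^2-\nu_i-k_i&&\text{for all }u\geq1.\label{F7b}
\end{align}

We next show that escape requires
\begin{equation}\label{near7}
w_0\leq\tfrac12e_2+o(\Gamma^{-1}).
\end{equation}
If this fails, then along a subsequence $\Gamma^{-1}=O(w_0)$ and $e_2/w_0\to\chi<2$. The condition $F_1\geq0$ in Eq.~(\ref{F7}), at arbitrarily small fixed $u$, gives $l_1-1\leq o(w_0)$. At $u=1$ we have $v_i\to0$, and so $v_2^2-v_1^2=o(\Gamma^{-1})$. Equation (\ref{F7}) then gives $l_2-l_1=2e_2+o(w_0)$. Inserting these in Eq.~(\ref{F7b}), and using $u-1\leq u^2/4$, we obtain for all $u\geq1$
\begin{equation}
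\frac{F_1}{w_0}\geq[1-o(1)]u^2,\qquad
\frac{F_2}{w_0}\geq[1-o(1)]u^2-2\chi(u-1)\geq\left[1-\frac\chi2-o(1)\right]u^2 .
\end{equation}
This contradicts Eq.~(\ref{turn}), because $\Gamma^{-2}=o(w_0)$.

It remains to combine the two conditions. Let $y=\nu_1/(2e_1)$, so that $0\leq y\leq1+o(1)$ and $W_1^2=1+2y/e_1$. Note that $e_2=[1+o(1)]\Gamma e_1/\kappa$. The last inequality of Eq.~(\ref{close}), followed by Eq.~(\ref{near7}), gives
\begin{equation}
\Gamma^2e_1\leq[2+o(1)]\,y\kappa(1-\kappa),\qquad\Gamma w_0\leq y(1-\kappa)+o(1).
\end{equation}
From $2\sqrt{\alpha/g}\leq\alpha+g^{-1}$ and Eqs.~(\ref{geom}) and (\ref{far7}), we also have $1/a\leq w_0e_1[1-y+o(1)]$. Multiplying these three inequalities gives
\begin{equation}
\frac{\Gamma^3}{a}\leq2\,y^2(1-y)\,\kappa(1-\kappa)^2+o(1)\leq2\left(\frac4{27}\right)^2+o(1).
\end{equation}
Hence
\begin{equation}\label{up7}
\limsup_{a\to\infty}\frac{\Gamma}{a^{1/3}}\leq\frac{2^{5/3}}{9}.
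\end{equation}

\subsection{Processes that reach the bounds}

We keep $\epsilon=0$ and $r_+=1$. For the incident particle in $D=6,7$ it is convenient to expand Eq.~(\ref{R}). With $q_1=0$, $z=E_1/B_1$, $\Lambda=J_1^2/B_1^2$ and $S=\Lambda(r^{-2}+\zeta^{-2})$, it reads
\begin{equation}\label{exact}
\frac{R_1}{B_1^2}=Y^2z^2\left(1-\frac1{\gamma^2}\right)+Y\left[2z-\frac{A^2z^2}{\gamma^2}-\frac{1+S}{A^2}\right]+\frac{\mu}{A^2r^n}\left(1+S+\frac{A^2z^2Y}{\gamma^2}\right)-S .
\end{equation}

\subsubsection{Five dimensions}

Take an equatorial particle with $E_1=m_1=1$ and $B_1=0$. It has $R_1=r^2$, so it falls from infinity to any $r_0>1$, and $W_1^2=\mu/r_0^2$. Let it split into two photons with
\begin{equation}\label{wsplit}
\Gamma=\frac{1+W_1}{2},\qquad(b_2,\bm V_2)=\frac{\Gamma}{W_1}(b_1,\bm V_1).
\end{equation}
Both move inward. Since $E_3<0$, Eq.~(\ref{R}) shows that $R_3$ grows inward, and photon 3 is captured.

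Equation (\ref{bV}) gives $B_2=-a^2/(2W_1)$. The function $r^2\Gamma+B_2$ is positive at $r_0$, and it is negative at $r=1$ if $W_1(W_1+1)<a^2$. It then vanishes in between, at a point where $R_2<0$. As $R_2/r^2$ is convex in $r^2$, photon 2 meets a simple turning point and escapes. For $a^2>2$, the supremum $\Gamma_{\max}$ over all Penrose processes therefore satisfies
\begin{equation}\label{five}
\frac{1+\sqrt{1+4a^2}}{4}\leq\Gamma_{\max}\leq\frac{1+\sqrt{1+a^2}}{2},
\end{equation}
where the upper bound is Eq.~(\ref{wald}).

\subsubsection{Six dimensions}

Fix $Z>8/3$ and take $\zeta^2=Za^{2/3}$, $\gamma^2=3/2$ and $z=3/(2A^2)$. The square bracket in Eq.~(\ref{exact}) is then $(1/2-S)/A^2$. Fix $\Lambda'\in(4,3Z/2)$ and a small $c>0$. There is an $\bar r$ such that, for all $\Lambda\leq\Lambda'$, $r\geq\bar r$ and large $a$,
\begin{equation}
\frac{R_1}{B_1^2}\geq(1-c)\left(\frac{r^2}{2a^2}+\frac1r\right)-\frac{\Lambda}{\zeta^2}\geq\left[\frac32(1-c)-\frac{\Lambda'}{Z}\right]a^{-2/3}>0 .
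\end{equation}
On $[1,\bar r]$, $R_1/B_1^2$ converges with its derivatives to $[r^2-\Lambda(r-1)]/r^3$.

Since $R_1$ is affine and decreasing in $\Lambda$, its zeros form a graph $\Lambda=\Lambda_a(r)$, and $\Lambda_a\to r^2/(r-1)$. For large $a$, $\Lambda_a$ therefore has a unique global minimum. It is nondegenerate and lies at a radius $r_c\to2$. We choose $r_0$ slightly above $r_c$ and set $\Lambda=\Lambda_a(r_0)$. Then $r_0$ is the outermost zero of $R_1$ and is simple, so it is the periapsis of an orbit from infinity.

Let the particle split there, with
\begin{equation}
(b_2,\bm V_2)=(b_3,\bm V_3)=\tfrac12(b_1,\bm V_1),\qquad E_2=\tfrac12W_1,\qquad E_3=1-\tfrac12W_1 .
\end{equation}
Both momenta are causal, since $|E_i|\leq W_i=W_1/2$. The momenta $p_1$, $2p_2$ and $2p_3$ differ only in $E$, which equals $1$, $W_1$ and $2-W_1$ respectively. At fixed $(b,\bm V)$, Eq.~(\ref{Q}) gives
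\begin{equation}\label{dQ}
\frac{\partial Q}{\partial E}=2(1-\xi)(b-E+w_0\tau E).
\end{equation}
Here $b_1=W_1^2=1+2g/3>W_1$.

For $r>r_0$ we have $\xi<1$, so $Q(2p_2)>Q(p_1)$, and particle 2 escapes. For $1\leq r<r_0$ we have $\xi>1$, so $Q(2p_3)\geq Q(p_1)+c'(r_0-r)$, with $c'>0$ independent of $r_0$ near $r_c$. On the same interval $Q(p_1)\geq-o(1)(r_0-r)$ as $r_0\to r_c$ at fixed $a$. Particle 3 is thus captured if $r_0$ is close enough to $r_c$.

As $a\to\infty$ we have $g\sim a^{4/3}/(2Z)$ and $\Gamma\sim a^{2/3}/\sqrt{12Z}$. Letting $Z\to8/3$ reproduces the constant in Eq.~(\ref{up6}).

\subsubsection{Seven dimensions}

Fix $Z>1$ and take $\zeta^2=Za$, $r_0^2=(a/2)^{1/3}$, $\gamma=3/2$, $z=3/A^2$ and $\Lambda=1$. For $r\geq r_0$ and large $a$, Eq.~(\ref{exact}) gives
\begin{equation}
\frac{R_1}{B_1^2}\geq\frac{Z(1-S)}{a}-\frac{1}{Za}>0 .
\end{equation}
The particle therefore falls from infinity to $r_0$. There
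\begin{equation}
w_0\sim(2/a)^{1/3},\qquad g\sim\frac{2^{1/3}a^{2/3}}{Z},\qquad W_1^2\sim\frac{4g}{9},\qquad b_1\sim\frac g3,\qquad l_1=1+O(a^{-2/3}).
\end{equation}
Let it split with $\bm V_2$ and $\bm V_3$ parallel to $\bm V_1$, and with
\begin{equation}
b_2+|\bm V_2|=\tfrac13(b_1+|\bm V_1|),\qquad b_2-|\bm V_2|=\tfrac23(b_1-|\bm V_1|),\qquad\Gamma=\tfrac{\sqrt2}{3}W_1 .
\end{equation}
By Eq.~(\ref{shell}), $W_2=W_3=\Gamma$. Particle 2 is thus a photon, particle 3 is massive, and both move inward.

We apply Eq.~(\ref{F}) to both fragments. All three particles have $|\bm V_i|/b_i=1-O(a^{-2/3})$, and so
\begin{equation}
l_i=1+2e_i+O(a^{-2/3}),\qquad \alpha,\ k_i,\ \nu_i=O(a^{-2/3}),\qquad\frac{e_2}{w_0}\to2\sqrt Z,\qquad\frac{e_3}{w_0}\to-\sqrt Z .
\end{equation}
Inequality (\ref{F7b}) holds for either sign of $e$. It gives $F_3\geq[1-o(1)]w_0u^2$ for $u\geq1$, so particle 3 is captured.

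For the photon, $F_2/w_0$ converges with its derivative to $u^2-4\sqrt Z(u-1)$ on compact subsets of $u>0$. Since $Z>1$, this polynomial is positive on $[0,1]$ and has a simple first zero at some $u>1$. The photon therefore turns around. For all $u\leq1$, Eq.~(\ref{F}) with $\nu_2=0$ and $\tau\geq1$ gives
\begin{equation}
F_2\geq\tau\left[2e_2-\frac{1+k_2+l_2}{g}\right]+(1-l_2)u+w_0l_2u^2-k_2\geq w_0\left[u^2+4\sqrt Z(1-u)-o(1)\right]>0,
\end{equation}
so it escapes. Its energy is $\Gamma\sim2^{5/3}a^{1/3}/(9\sqrt Z)$. Letting $Z\to1$ reproduces the constant in Eq.~(\ref{up7}).

We now restore $r_+$ and combine these processes with Eqs.~(\ref{up8}), (\ref{up6}), (\ref{up7}) and (\ref{five}). For the singly spinning Myers-Perry black hole, the supremum over all Penrose processes obeys
\begin{equation}\label{res3}
\boxed{\
\begin{aligned}
&\Gamma_{\max}\sim c_D\left(\frac{a}{r_+}\right)^{(8-D)/3}\ \text{ as }\ \frac{a}{r_+}\to\infty,\qquad c_5=\frac12,\quad c_6=\frac1{4\sqrt2},\quad c_7=\frac{2^{5/3}}{9},\\
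&\Gamma_{\max}<455\ \text{ for all }a\text{ and all }D\geq8 .
\end{aligned}\ }
\end{equation}

\section{Conclusions}

We have bounded the efficiency of the Penrose process in HD black holes with arrival and escape taken into account. In the equatorial plane of the HD non-Kerr black hole with $D\geq6$, the efficiency has a ceiling that is independent of spin, deformation and dimension. For the process considered in \cite{gs}, in which the particle starts from rest at infinity, no energy is extracted there when $\epsilon\leq2$. Table~\ref{tab} compares the results for $\epsilon=0$ with the horizon formula.

\begin{table}[h]
\caption{The largest energy ratio $\Gamma=1+\eta$ for $\epsilon=0$. The asymptotic forms refer to $\lambda=a/r_+\to\infty$, and the inequalities hold at every spin.\label{tab}}
\begin{tabular}{c|c|c|c|c}
\hline\hline
$D$ & \ Horizon formula \cite{nm,gs}\ & \ Equatorial, from rest\ & \ Equatorial, any energy\ & All orbits\\
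\hline
$5$ & $\sim\lambda/2$ & $\sim\lambda/2$ & $\sim\lambda/2$ & $\sim\lambda/2$\\
$6$ & $\sim\lambda/2$ & $\leq1$ & $<9/2$ & $\sim\lambda^{2/3}/(4\sqrt2)$\\
$7$ & $\sim\lambda/2$ & $\leq1$ & $<9/2$ & $\sim2^{5/3}\lambda^{1/3}/9$\\
$\geq8$ & $\sim\lambda/2$ & $\leq1$ & $<9/2$ & $<455$\\
\hline\hline
\end{tabular}
\end{table}

Among singly spinning Myers-Perry black holes, the efficiency is unbounded precisely for $D=5,6,7$. For $D=6,7$ this requires orbits that leave the equatorial plane. The change at $D=8$ has a simple interpretation. A rapidly spinning hole resembles a black membrane \cite{em}, whose attraction falls off as $r^{-(D-5)}$. A fragment with a large gain must follow the incident particle closely, so it has to be turned back by the centrifugal barrier in the extra dimensions. This barrier varies as $r^{-2}$, and in Eq.~(\ref{F}) it can do so only if $D-5\leq2$.

The exponents and the constants $c_D$ are exact, but we have not optimized the ceilings $9/2$, $9$ and $455$. The results concern a single split of neutral test particles on a fixed background, and they ignore the instability of rapidly spinning holes \cite{em}. Orbits off the equatorial plane for $\epsilon\neq0$, and black holes with several spins, are not covered.

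\end{document}
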